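# A short proof of the maximal estimates for bilinear Bochner–Riesz means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jotsaroop–Shrivastava estimates for the maximal bilinear Bochner–Riesz operator, in every dimension and in the full range of exponents. The bilinear mean is an exact convolution, in the squared radius, of two ordinary Bochner–Riesz means. One application of the Cauchy–Schwarz inequality then bounds the maximal operator pointwise by a product of two classical maximal functions. The multiplier is never decomposed.

## 1. Introduction

Throughout, $f$ and $g$ are Schwartz functions on $\mathbb R^n$, and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. We set $s_+^a=s^a$ for $s>0$ and $s_+^a=0$ otherwise. The linear and bilinear Bochner–Riesz means are

$$
B_t^af(x)=\int\Big(1-\frac{|\xi|^2}{t^2}\Big)_+^a\hat f(\xi)\,e^{2\pi ix\cdot\xi}\,d\xi\qquad(\operatorname{Re}a>-1),
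$$

$$
\mathcal B_R^\alpha(f,g)(x)=\iint\Big(1-\frac{|\xi|^2+|\eta|^2}{R^2}\Big)_+^\alpha\hat f(\xi)\hat g(\eta)\,e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
$$

Put $\mathcal B^\alpha_*(f,g)=\sup_{R>0}|\mathcal B_R^\alpha(f,g)|$.

For $n\ge2$, let $n\equiv k \pmod 3$ with $k\in\{0,1,2\}$, and set

$$
\mathfrak p=\min\Big\{2+\frac{12}{4n-6-k},\ \frac{2(n+2)}n\Big\},
$$

which means $\mathfrak p=4$ when $n=2$. Call $q$ *admissible* if $n\ge2$ and $2\le q\le\infty$, or if $n=1$ and $1<q\le\infty$. For admissible $q$ define

$$
\sigma(q)=
\begin{cases}
\dfrac{n-1}2-\dfrac nq, & n\ge2,\ \ \mathfrak p\le q\le\infty,\\[2mm]
\dfrac{1-2/q}{1-2/\mathfrak p}\,\sigma(\mathfrak p), & n\ge2,\ \ 2\le q<\mathfrak p,\\[2mm]
\max\Big\{\dfrac1q-\dfrac12,\,0\Big\}, & n=1.
\end{cases}
$$

Since $\mathfrak p\ge 2n/(n-1)$, we always have $\sigma(q)\ge0$.

**Theorem 1.** *Let $p_1,p_2$ be admissible and let $1/p=1/p_1+1/p_2$. If $\alpha>\sigma(p_1)+\sigma(p_2)$, then*

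$$
\|\mathcal B_*^\alpha(f,g)\|_p\le C(n,\alpha,p_1,p_2)\,\|f\|_{p_1}\|g\|_{p_2}.
$$

This contains both main theorems of Jotsaroop and Shrivastava [JS]. For $n\ge2$, the sum $\sigma(p_1)+\sigma(p_2)$ is their index $\alpha_*(p_1,p_2)$, and Theorem 1 is their Theorem 2.1. For $n=1$ it gives all four cases of their Theorem 2.2, and it also allows $p_i=\infty$.

### Previous work

Bernicot, Grafakos, Song and Yan [BGSY] began the study of $\mathcal B^\alpha_R$ for $\alpha>0$. Grafakos, He and Honzík [GHH] proved the maximal estimate on $L^2\times L^2$ for $\alpha>(2n+3)/4$. Jeong, Lee and Vargas [JLV] introduced the idea of reducing the bilinear problem to linear square functions by Cauchy–Schwarz. Jeong and Lee [JL] applied this idea to the maximal operator, with a loss of $1$ in the index. That loss was removed in [JS].

The proof in [JS] cuts the multiplier with the functions $\psi(2^j(1-|\xi|^2/R^2))$ and applies a reproducing formula from [SW] to each piece. This produces a new frequency-localized maximal square function for each $j$. Bounding these [JS, Theorem 5.1] is the main work of that paper. It takes a binomial series, two further decompositions, and two Taylor expansions with remainder estimates. Another decomposition, in $\eta$, then treats the rest of the multiplier.

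The later treatments known to us, by Shuin [Sh] and by He, Li and Zheng [HLZ], follow the same scheme. So does recent work on the bilinear cone multiplier [RSSZ].

### What is new

Theorem 1 is due to [JS]; our contribution is the proof. We observe that the cutoffs create the difficulty. If the reproducing formula is applied to the whole multiplier, then *both* factors are ordinary Bochner–Riesz means. Let

$$
S_af(x)=\sup_{R>0}\Big(\int_R^{2R}|B_t^af(x)|^2\,\frac{dt}t\Big)^{1/2}
$$

be the classical maximal function for strong summability. We prove the pointwise inequality

$$
\mathcal B_*^{a+b+1}(f,g)\le C_{a,b}\;S_af\cdot S_bg\qquad(a,b>-\tfrac12).\tag{1}
$$

To our knowledge (1) is new. Its proof takes a few lines, and it replaces all the decompositions described above. The mechanism is an old one in summability theory, where it underlies the multiplication theorems for Riesz summable and strongly summable series [HR, B].

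### What is quoted

We use textbook tools: the Plancherel and Hausdorff–Young theorems, the Hardy–Littlewood maximal theorem, Bessel asymptotics, and Stein's interpolation theorem. Beyond these we use one linear result. It concerns Stein's square function

$$
G_af(x)=\Big(\int_0^\infty|B_t^af(x)-B_t^{a+1}f(x)|^2\,\frac{dt}t\Big)^{1/2}.
$$

**Theorem A** (Carbery [C]; Lee, Rogers and Seeger [LRS]; Lee [L, Theorem 1.2]). *If $n\ge2$, $\mathfrak p\le q<\infty$ and $a>n(\frac12-\frac1q)-1$, then $\|G_af\|_q\lesssim\|f\|_q$.*

In the notation of [L], $\mathcal G^{a+1}=2(a+1)G_a$. The condition on $a$ reads $a>\sigma(q)-\frac12$.

Theorem A is also taken as given in [JS], and it is the source of the exponent $\mathfrak p$. We use no lemma from [JS] and no bilinear result. When $n=1$, or when $p_1,p_2\in\{2,\infty\}$, we do not need Theorem A either.

Sections 2 and 3 contain the whole proof. Section 4 is not needed for it. There we show that Theorem 1 implies a Fourier restriction estimate at the exponent $\mathfrak p$, so that every proof must use or reprove a linear estimate of that strength.

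## 2. The pointwise inequality

Let $\beta$ denote Euler's beta function. For $u,v\ge0$ and $\operatorname{Re}a,\operatorname{Re}b>-1$,

$$
\int_0^1(s-u)_+^a\,(1-s-v)_+^b\,ds=\beta(a+1,b+1)\,(1-u-v)_+^{a+b+1}.\tag{2}
$$

Indeed, both sides vanish if $u+v\ge1$. Otherwise, substitute $s=u+(1-u-v)\tau$.

**Proposition 2.** *Let $n\ge1$ and $a,b>-\frac12$. Then*

$$
\mathcal B_R^{a+b+1}(f,g)=\frac1{\beta(a+1,b+1)}\int_0^1 s^aB^a_{R\sqrt s}f\cdot(1-s)^bB^b_{R\sqrt{1-s}}\,g\;ds,\tag{3}
$$

*and (1) holds.*

*Proof.* Take $u=|\xi|^2/R^2$ and $v=|\eta|^2/R^2$ in (2). Then $(s-u)_+^a$ is the multiplier of $s^aB^a_{R\sqrt s}$, and $(1-s-v)_+^b$ is the multiplier of $(1-s)^bB^b_{R\sqrt{1-s}}$. Multiplying by $\hat f(\xi)\hat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}$ and integrating gives (3). Fubini's theorem applies because the integrand in (2) is nonnegative, the right side of (2) is bounded, and $\hat f,\hat g\in L^1$.

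Apply Cauchy–Schwarz to (3), and replace $s$ by $1-s$ in the second factor:

$$
|\mathcal B_R^{a+b+1}(f,g)|\lesssim\Big(\int_0^1|s^aB^a_{R\sqrt s}f|^2\,ds\Big)^{1/2}\Big(\int_0^1|s^bB^b_{R\sqrt s}\,g|^2\,ds\Big)^{1/2}.
$$

Now put $t=R\sqrt s$ and sum over the intervals $[2^{-j-1}R,2^{-j}R]$:

$$
\int_0^1|s^aB^a_{R\sqrt s}f|^2\,ds=2\int_0^R\Big(\frac tR\Big)^{4a+2}|B_t^af|^2\,\frac{dt}t\le2\sum_{j\ge0}2^{-j(4a+2)}\,(S_af)^2.\tag{4}
$$

The series converges because $a>-\frac12$. The same argument applies to $g$. These bounds do not depend on $R$, so (1) follows. ∎

## 3. Bounds for $S_a$ and proof of Theorem 1

What remains is linear. The arguments are of a classical kind (compare [SW, Ch. VII, §5] and [KS]), and we give them in full. Let $M$ be the Hardy–Littlewood maximal operator, and put $M_rf=(M|f|^r)^{1/r}$.

**Lemma 3.** *Let $n\ge1$, $1\le r\le2$ and $a>\frac{n-3}2+\frac1r$. Then $S_af\lesssim M_rf$ pointwise.*

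*Proof.* By translation and dilation, it suffices to bound the $L^2([1,2])$ norm of $t\mapsto B_t^af(0)$ by $CM_rf(0)$. Put $\lambda=\frac{n+1}2+a$, so that the hypothesis reads $\lambda>n-1+\frac1r$.

The kernel of $B_t^a$ is $t^nK(ty)$, where $K(y)=\pi^{-a}\Gamma(a+1)|y|^{-n/2-a}J_{n/2+a}(2\pi|y|)$. By the Bessel asymptotics [G, Appendix B], there is a constant $c\neq0$ such that, uniformly for $1\le t\le2$,

$$
t^nK(ty)=t^{n-\lambda}\,\mathbf 1_{|y|\ge1}\,|y|^{-\lambda}\big(ce^{2\pi it|y|}+\bar ce^{-2\pi it|y|}\big)+O\big((1+|y|)^{-\lambda-1}\big).\tag{5}
$$

Since $\lambda+1>n$, the error term contributes at most $CMf(0)\le CM_rf(0)$. In polar coordinates, the main term contributes $t^{n-\lambda}\big(c\,\hat h(-t)+\bar c\,\hat h(t)\big)$, where $h$ is the function on $\mathbb R$ given by

$$
h(\rho)=\mathbf 1_{\rho\ge1}\,\rho^{\,n-1-\lambda}\int_{\mathbb S^{n-1}}f(\rho\omega)\,d\omega .
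$$

(For $n=1$, $d\omega$ is counting measure on $\{\pm1\}$.) The conjugate exponent $r'$ is at least $2$, so the Hölder and Hausdorff–Young inequalities give

$$
\|\hat h\|_{L^2(1\le|t|\le2)}\lesssim\|\hat h\|_{r'}\le\|h\|_r\lesssim\Big(\int_{|y|\ge1}\frac{|f(y)|^r\,dy}{|y|^{\,n-1+r(\lambda-n+1)}}\Big)^{1/r}\lesssim M_rf(0).
$$

The last step uses $r(\lambda-n+1)>1$. ∎

**Lemma 4.** *If $n\ge2$, $2\le q<\infty$ and $a>\sigma(q)-\frac12$, then $\|G_af\|_q\lesssim\|f\|_q$.*

*Proof.* For $q\ge\mathfrak p$ this is Theorem A. The rest is Plancherel's theorem and the standard interpolation.

For complex $z$ with $\operatorname{Re}z>-\frac12$, let $T_zf(x)$ be the function $t\mapsto(B_t^z-B_t^{z+1})f(x)$. Its norm in $H=L^2(\mathbb R_+,dt/t)$ is $G_zf(x)$. The multiplier of $B_t^z-B_t^{z+1}$ is $\mu_z(|\xi|^2/t^2)$, where $\mu_z(u)=u(1-u)_+^z$. Plancherel's theorem gives

$$
\|G_zf\|_2=2^{-1/2}\,\|\mu_z\|_{L^2(\mathbb R_+,\,du/u)}\,\|f\|_2 .
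$$

This settles $q=2$. Fix $\varepsilon>0$. The map $z\mapsto\mu_z\in L^2(\mathbb R_+,du/u)$ is analytic and bounded on $\operatorname{Re}z\ge-\frac12+\varepsilon$. Hence so is the family of operators $T_z:L^2\to L^2(H)$.

Let $b=\sigma(\mathfrak p)-\frac12+\varepsilon$ and $\operatorname{Re}z=b+\varepsilon$. By (2) with $v=0$,

$$
\mu_z(u)=\frac1{\beta(b+1,z-b)}\int_0^1s^{b+1}(1-s)^{z-b-1}\mu_b(u/s)\,ds .
$$

Minkowski's inequality, the dilation invariance of $dt/t$, and Stirling's formula give

$$
G_zf\le\frac{\beta(b+2,\varepsilon)}{|\beta(b+1,z-b)|}\,G_bf\lesssim(1+|z|)^{b+1}\,G_bf .
$$

By Theorem A, the norm of $T_z:L^{\mathfrak p}\to L^{\mathfrak p}(H)$ therefore grows at most polynomially on the line $\operatorname{Re}z=b+\varepsilon$.

For $2<q<\mathfrak p$, write $\frac1q=\frac{1-\theta}2+\frac\theta{\mathfrak p}$, so that $\sigma(q)=\theta\sigma(\mathfrak p)$. Apply Stein's interpolation theorem [SW, Ch. V, §4] to the operators $f\mapsto\langle T_zf(x),e(x)\rangle_H$, where $e$ is any measurable function with $\|e(x)\|_H\le1$. It shows that $G_a$ is bounded on $L^q$ for

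$$
a=(1-\theta)(-\tfrac12+\varepsilon)+\theta(b+\varepsilon)=\sigma(q)-\tfrac12+(1+\theta)\varepsilon .
$$

Every $a>\sigma(q)-\frac12$ has this form for some $\varepsilon>0$. ∎

**Proposition 5.** *If $q$ is admissible and $a>\sigma(q)-\frac12$, then $\|S_af\|_q\lesssim\|f\|_q$.*

*Proof.* If $n=1$, the hypothesis is $a>\frac1{\min(q,2)}-1$. Choose $1\le r<\min(q,2)$ with $a>\frac1r-1$. Lemma 3 applies, and $M_r$ is bounded on $L^q$.

If $n\ge2$ and $q=\infty$, the hypothesis is $a>\frac n2-1$. Apply Lemma 3 with $r=2$.

If $n\ge2$ and $q<\infty$, note that $S_af\le G_af+S_{a+1}f$ by the triangle inequality. Iterate this $N$ times, where $a+N>\frac{n-1}2$, and apply Lemma 3 with $r=1$ to $S_{a+N}$. This gives

$$
S_af\le G_af+G_{a+1}f+\dots+G_{a+N-1}f+CMf .
$$

Each term is bounded on $L^q$, by Lemma 4 and the maximal theorem. ∎

**Proof of Theorem 1.** Since $\alpha>\sigma(p_1)+\sigma(p_2)$, we can write $\alpha=a+b+1$ with $a>\sigma(p_1)-\frac12$ and $b>\sigma(p_2)-\frac12$. In particular $a,b>-\frac12$. By (1), Hölder's inequality (valid also for $p<1$) and Proposition 5,

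$$
\|\mathcal B_*^\alpha(f,g)\|_p\lesssim\|S_af\|_{p_1}\|S_bg\|_{p_2}\lesssim\|f\|_{p_1}\|g\|_{p_2}.\qquad∎
$$

## 4. Complements

### 4.1. Better linear input

The value of $\mathfrak p$ played no role. Theorem 1 holds with $\mathfrak p$ replaced by any finite exponent $\ge 2n/(n-1)$ for which Theorem A is true. Thus later improvements of Theorem A, such as [GJW] and [GOW], transfer at once. The same is true of the original proof, as the formulation in [HLZ] makes explicit.

### 4.2. More than two functions

Consider the $m$-linear mean with multiplier $\big(1-R^{-2}\sum_{j=1}^m|\xi_j|^2\big)_+^\alpha$, where $m\ge2$. Let $\alpha=a_1+\dots+a_m+m-1$ with all $a_j>-\frac12$. Iterating (2) gives

$$
\mathcal B_R^\alpha(f_1,\dots,f_m)(x)=\frac{\Gamma(\alpha+1)}{\prod_j\Gamma(a_j+1)}\,(F_1*\dots*F_m)(1),\qquad F_j(s)=\mathbf 1_{(0,1)}(s)\,s^{a_j}B^{a_j}_{R\sqrt s}f_j(x).
$$

We have $|F_1*F_2|\le\|F_1\|_2\|F_2\|_2$ everywhere, and $\|F_j\|_1\le\|F_j\|_2$. So (4) gives

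$$
\mathcal B_*^\alpha(f_1,\dots,f_m)\lesssim\prod_{j=1}^mS_{a_j}f_j .
$$

By Proposition 5, the $m$-linear analogue of Theorem 1 holds for $\alpha>\sum_j\sigma(p_j)+\frac{m-2}2$. Estimates of this kind are proved in [Sh] and [HLZ] by induction on $m$, with a decomposition at each step.

### 4.3. Theorem 1 contains a restriction estimate

Let $E\phi(x)=\int_{\mathbb S^{n-1}}\phi(\omega)e^{-2\pi ix\cdot\omega}\,d\omega$. The following argument uses the standard focusing test functions, in the spirit of [T].

**Proposition 6.** *Let $n\ge2$, $\alpha>0$, $2\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. Suppose that $\|\mathcal B_1^\alpha(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}$, and put $\delta=\alpha-(n-1-\frac np)$. Then $\delta\ge0$, and for all smooth $\phi_1,\phi_2$ and all $N\ge2$,*

$$
\|E\phi_1\,E\phi_2\|_{L^p(|x|\le N/2)}\lesssim N^{(2n+4)\delta}\,\|\phi_1\|_{p_1}\|\phi_2\|_{p_2}.
$$

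*Proof.* Normalize $\|\phi_j\|_{p_j}=1$, so that $\|\phi_j\|_1\lesssim1$. Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2))$. For $L\ge N^4$ put

$$
f_j(r\omega)=\chi(r/L)\,e^{-2\pi ir/\sqrt2}\,\phi_j(\omega).
$$

Then $\|f_1\|_{p_1}\|f_2\|_{p_2}\lesssim L^{n/p}$.

We have $\mathcal B_1^\alpha(f_1,f_2)(x)=\iint\mathcal K(x-y,x-z)f_1(y)f_2(z)\,dy\,dz$. The kernel $\mathcal K$ satisfies (5) in dimension $2n$, with $t=1$ and exponent $\Lambda=n+\alpha+\frac12$ in place of $\lambda$. Write $y=L\rho\cos\theta\,\omega_1$ and $z=L\rho\sin\theta\,\omega_2$. For $|x|\le N$, on the support of the integrand,

$$
|(x-y,x-z)|=L\rho-\cos\theta\;x\cdot\omega_1-\sin\theta\;x\cdot\omega_2+O(N^2/L).
$$

Hence $L^{\Lambda-2n}\,\mathcal B_1^\alpha(f_1,f_2)(x)=cI_++\bar cI_-+O(N^2/L)$, where $c\ne0$ and

$$
I_\pm=\iint e^{2\pi iL\rho(\pm1-\cos(\theta-\pi/4))}A(\rho,\theta)\,E\phi_1(\pm x\cos\theta)\,E\phi_2(\pm x\sin\theta)\,d\theta\,d\rho .
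$$

Here

$$
A(\rho,\theta)=\rho^{2n-1-\Lambda}(\cos\theta\sin\theta)^{n-1}\chi(\rho\cos\theta)\chi(\rho\sin\theta)
$$

is smooth, nonnegative and compactly supported in $(0,\infty)\times(0,\frac\pi2)$.

One integration by parts in $\rho$ gives $I_-=O(1/L)$. In $I_+$, the phase has a single critical point in $\theta$, at $\pi/4$. It is nondegenerate, and the phase vanishes there. The amplitude has $C^2$ norm $O(N^2)$ in $\theta$. Stationary phase [H, Theorem 7.7.5] gives

$$
I_+=e^{i\pi/4}L^{-1/2}\Big(\int\rho^{-1/2}A(\rho,\tfrac\pi4)\,d\rho\Big)(E\phi_1\,E\phi_2)(x/\sqrt2)+O(N^2/L).
$$

So, for a constant $c'\ne0$ and all $|x|\le N$,

$$
c'\,(E\phi_1\,E\phi_2)(x/\sqrt2)=L^{\alpha-n+1}\,\mathcal B_1^\alpha(f_1,f_2)(x)+O(N^2L^{-1/2}).
$$

Taking $L^p$ norms and using the hypothesis, we get

$$
\|E\phi_1\,E\phi_2\|_{L^p(|x|\le N/2)}\lesssim L^\delta+N^{n+2}L^{-1/2}.
$$

With $\phi_1,\phi_2$ constant, $N=2$ and $L\to\infty$, this forces $\delta\ge0$. The choice $L=N^{2n+4}$ then gives the stated estimate. ∎

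This has two consequences for $n\ge2$.

First, if $p_1,p_2\ge\mathfrak p$, then $\sigma(p_1)+\sigma(p_2)=n-1-\frac np$. So the threshold in Theorem 1 cannot be lowered in that range.

Second, take $p_1=p_2=\mathfrak p$ and $\phi_1=\phi_2$. Then Theorem 1 implies

$$
\|E\phi\|_{L^{\mathfrak p}(|x|\le N)}\lesssim_\varepsilon N^\varepsilon\|\phi\|_{\mathfrak p}\qquad\text{for every }\varepsilon>0 .
$$

Since $\mathfrak p<2(n+1)/(n-1)$, this is a restriction estimate beyond the Stein–Tomas range. Some linear input of this depth is therefore inherent in the statement of Theorem 1.
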